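\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{genusone}{Genus one theorem}
\newtheorem*{edgelemma}{Non-alternating edge lemma}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\area}{\operatorname{area}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tP}{\widetilde{P}}

\begin{document}

\title[Representativity and Turaev genus]{Representativity grows at most like the square root of Turaev genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-split link of Turaev genus $g$ has representativity at most $2+C\sqrt{g}$, where $C$ is a universal constant. This order of growth is optimal, and the case $g=0$ is Kindred's theorem on alternating links. For links of Turaev genus one, and hence for almost-alternating links, we obtain the sharp bound 3.
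\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $F\subset S^3$ be a closed, connected surface of positive genus which contains a link $L$, and let $M_1,M_2$ be its two sides. Write $r_i(F,L)$ for the least number of points in which $L$ meets the boundary of a compressing disk for $F$ in $M_i$, or $\infty$ if there is no such disk. Ozawa \cite{oz1} defines the \textbf{representativity} of $L$ by
\[r(L)=\max_F\, r(F,L),\qquad r(F,L)=\min\{r_1(F,L),r_2(F,L)\}.\]
This invariant gives lower bounds for bridge number \cite{oz1}, for distortion (Pardon \cite{pardon}), and for the treewidth of diagrams (Lunel and de Mesmay \cite{lm}). By the planar separator theorem, the last result bounds $r(L)$ by a constant times the square root of the crossing number.

Kindred \cite{kindred} showed that alternating links behave very differently: if $L$ is alternating, non-split and non-trivial, then $r(L)=2$, however many crossings it has. He noted that the almost-alternating knot $T_{3,4}$ has $r=3$, and raised the problem of describing the almost-alternating links with $r\geq3$. Ozawa \cite{oz2} had found the pretzel knots with $r=3$, and had shown that $r\leq 3$ for large algebraic knots. We know of no earlier uniform bound for almost-alternating links.

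We extend Kindred's theorem to all non-split links. Distance from the alternating class is measured by the Turaev genus $g_T(L)$. It vanishes exactly when $L$ is alternating \cite{dfkls}, and it is at most the number of crossing changes needed to make any given diagram of $L$ alternate \cite{ak}.

\begin{maintheorem}
There is a constant $C$ such that every non-split link $L$ satisfies
\[r(L)\leq 2+C\sqrt{g_T(L)}.\]
\end{maintheorem}

The square root cannot be improved. The torus knot $T_{p,p+1}$ has $r=p$ and a diagram with $p^2-1$ crossings, so it has $g_T<p^2/2$. In the first non-alternating case we find the exact bound.

\begin{genusone}
Let $L$ be a non-split link of Turaev genus one, for example an almost-alternating link. Then $r(L)\leq3$. Moreover, if $r(F,L)=3$, then up to order $(r_1(F,L),r_2(F,L))$ is $(3,3)$, $(3,4)$ or $(3,5)$.
\end{genusone}

All three pairs occur, for the standard torus and the pretzel links $T_{3,3}$, $T_{3,4}$, $T_{3,5}$. It follows that, up to mirror image, these are the only torus links of Turaev genus one. For knots this was known, by way of Rasmussen's invariant \cite[Proposition 2.2]{dl}.

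The proofs do not put $F$ in normal form. Instead we use $F$ to build a non-positively curved 2-complex $X$ on which the meridians of $L$ act as point reflections. A diagram then carries a Fox coloring by points of $X$: at each crossing, the color of the overstrand is the midpoint of the other two colors. In genus one, a maximum principle forces all colors onto a line, and this is impossible for reasons of degree. In general, we show that the area spanned by the coloring is controlled by the non-alternating edges alone.

\begin{edgelemma}
There is a constant $C_0$ such that, if $L$ is non-split, $r(L)\geq5$, and $L$ has a diagram with $n$ non-alternating edges, then $r(L)\leq C_0\sqrt n$.
\end{edgelemma}

Several ingredients are borrowed. Locating $F$ by means of spheres that meet $L$ in few points is the method of \cite{pardon,lm}. The minimal disk in \textsection\ref{S:key} comes from the proof of the planar separator theorem by Alon, Seymour and Thomas \cite{ast}. Viewing crossings as squares goes back to Brooks, Smith, Stone and Tutte \cite{bsst}, and averaging over parallel copies of a link is in the spirit of Freedman and He \cite{fh}.

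\section{Initial setup}\label{S:2}

\subsection{Link diagrams and Turaev genus}
Throughout, $L$ is non-split, so each diagram $D\subset S^2$ of $L$ is a connected 4-valent graph. An edge of $D$ is \textbf{non-alternating} if it passes over at both ends or under at both ends. Let $n(D)$ count these edges. If $D$ has $c(D)$ crossings, and its all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles, put
\[g_T(D)=\tfrac12\big(c(D)+2-s_A-s_B\big).\]
The \textbf{Turaev genus} $g_T(L)$ is the minimum of $g_T(D)$ over all diagrams of $L$.

Armond and Lowrance \cite[Theorem 1.2]{al}, and independently Kim \cite{kim}, showed that a non-split link of Turaev genus one has a diagram which is a cycle of alternating 2-tangles. We need the following feature of that diagram.

\begin{prop}[\cite{al,kim}]\label{P:cycle}
If $g_T(L)=1$, then $L$ has a diagram with two faces $f_1,f_2$, whose non-alternating edges fall into pairs $a_i,b_i$ as follows. The edge $a_i$ passes under at both ends, $b_i$ passes over at both ends, and some path from $f_1$ to $f_2$ crosses $a_i$ and $b_i$ once each and no other edge.
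\end{prop}

\subsection{The closed surface $F\supset L$}

\begin{lemma}\label{L:loop}
Let $K$ be any link in $F$. A loop in $F$ which is transverse to $K$, essential in $F$, and null-homotopic in $M_i$ meets $K$ at least $r_i(F,K)$ times.
\end{lemma}

\begin{proof}
Make the loop generic, with its double points off $K$, and apply the tower proof of the loop theorem \cite[Chapter 4]{hempel}. At the top of the tower one may choose a simple subloop of the lifted curve, and each step of the descent is a cut-and-paste. The resulting compressing disk has a boundary made of arcs of the given loop, each used at most once.
\end{proof}

Assume from now on that $r(F,L)\geq3$. Then every component of $L$ is essential in $F$, since an innermost inessential one would split off. Let $\nu L$ be a regular neighborhood of $L$, let $E=S^3\setminus\inter\nu L$, and let $F^\circ=F\cap E$. Each component of $F^\circ$ is $\pi_1$-injective in $F$, and therefore in $M_1$ and $M_2$ by Lemma \ref{L:loop}. Its boundary circles are $\pi_1$-injective too. Each $M_i$ is irreducible with infinite fundamental group, hence aspherical.

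\subsection{The complex $X$}\label{S:X}
Suppose that $k_i\leq r_i(F,L)$ for $i=1,2$, where $(k_1,k_2)$ is one of
\[(4,4),\qquad(3,6),\qquad(5,5).\]
Let $R$ be a rhombus whose angles are alternately $2\pi/k_1$ and $2\pi/k_2$. It is Euclidean in the first two cases and hyperbolic in the third. The quotient of $R$ by its half-turn is a \textbf{bigon} with one cone point.

Form a 2-complex $Y$ and a map $P:S^3\to Y$ as follows. Remove a collar $F^\circ\times(0,1)$ from $E$, and collapse the two remaining pieces to vertices $v_1,v_2$. Project each component of the collar to an edge. Project each component of $\nu L$, along circles parallel to $\partial F^\circ$, onto a bigon with angle $2\pi/k_i$ at $v_i$, sending $L$ to the cone points.

Let $G$ be the quotient of $\pi_1(E)$ by the squares of the meridians. It acts on the universal cover $\tO$ of the double branched cover of $L$, with quotient $S^3$.

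\begin{prop}\label{P:X}
The group $G$ acts isometrically on a complex $X$ made of copies of $R$, with quotient $Y$, and $P$ lifts to an equivariant map $\tP:\tO\to X$. Moreover:
\begin{enumerate}
\item $X$ is $\mathrm{CAT}(0)$, and is $\mathrm{CAT}(-1)$ if $R$ is hyperbolic.
\item Over an open rhombus, $\tP$ is the projection $\inter R\times\mathbb R\to\inter R$. The stabilizer of the rhombus is $\mathbb Z\times\mathbb Z/2$, generated by a longitude, which translates $\mathbb R$, and a meridian, which acts on $R$ by the half-turn.
\item The preimage of each vertex and each open edge is contractible.
\end{enumerate}
\end{prop}

\begin{proof}
The fundamental groups of the fibers of $P$, with $\mathbb Z\times\mathbb Z/2$ at the cone points, form a complex of groups over $Y$. We have just seen that its structure maps are injective, and its fundamental group is $G$ by van Kampen's theorem.

The link of $v_i$ in its local development is the graph dual to the preimage of $L$ in the boundary of the universal cover of $M_i$. An embedded cycle with $k$ edges gives a loop in that boundary which crosses $k$ lifts of $L$ once each. This loop is essential there, so $k\geq r_i(F,L)\geq k_i$ by Lemma \ref{L:loop}. Thus the link has girth at least $2\pi$. The link condition is clear at all other points.

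By \cite[III.$\mathcal C$.4.17]{bh}, a complex of groups of curvature at most $\kappa\leq0$, with finitely many shapes of cells, is developable, and its simply connected development $X$ is $\mathrm{CAT}(\kappa)$. This gives (1). It also shows that the local groups inject into $G$, so the fibers of $\tP$ are the universal covers of the fibers of $P$. This gives (2) and (3).
\end{proof}

Call the centers of the rhombi simply \textbf{centers}. Each center $o$ is the unique fixed point of a unique meridian $m_o\in G$. For every $y\in X$, the path $[y,o]\cup[o,m_oy]$ is a local geodesic, so \emph{$o$ is the midpoint of $[y,m_oy]$}.

\subsection{A preliminary consequence of the setup}

\begin{prop}\label{P:lift}
Let $\Phi:\tO\to X$ be continuous and equivariant, inducing $\overline\Phi:S^3\to Y$. Let $Y_0$ consist of one closed disk about the cone point in the interior of each bigon. Then there is an equivariant map $\tO\to\tO$ whose quotient $h:S^3\to S^3$ has degree one, satisfies $(Ph)^{-1}(Y_0)=\overline\Phi^{-1}(Y_0)$, and satisfies $Ph=\overline\Phi$ on this set. In particular, the image of $\overline\Phi$ contains $Y_0$.
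\end{prop}

\begin{proof}
Choose a compact 3-manifold $W\subset S^3$ which contains $\overline\Phi^{-1}(Y_0)$ in its interior and is mapped into the open bigons. By equivariance, $L\subset\inter W$. Over $W$, lift $\Phi$ to $\inter R\times\mathbb R$ by choosing the $\mathbb R$-coordinate equivariantly, using a partition of unity.

By Proposition \ref{P:X}, $\tP$ is a homotopy equivalence between the parts of $\tO$ and $X$ that lie over $Y\setminus Y_0$. Since $G$ acts freely over $S^3\setminus\inter W$, the lift extends equivariantly, cell by cell, with its new values lying over $Y\setminus Y_0$.

Proposition \ref{P:X} also shows that $\tO\simeq X$ is contractible. As $G$ acts on $\tO$ with finite stabilizers, every equivariant self-map induces the identity on $H_3(S^3;\mathbb Q)\cong H_3(G;\mathbb Q)$. So $h$ has degree one, and in particular it is onto.
\end{proof}

\section{Technical conveniences}\label{S:3}

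Regard $S^3$ as $S^2\times[-2,2]$ with its ends collapsed to a north and a south pole. For $Z\subset S^2$, write $\widehat Z\subset S^3$ for the suspension of $Z$.

\subsection{Colorings and straightening}\label{S:color}
A \textbf{coloring} of a diagram assigns a center to each edge so that, at each crossing, the two over-edges have the same color $o$, and $m_o$ exchanges the colors of the two under-edges.

Let $D$ be a diagram of $L$. Place $L$ at height $1$ along the over half-edges and at height $-1$ along the under half-edges, with a vertical segment at the midpoint of each alternating edge. For each face $f$, choose a lift $B_f\subset\tO$ of $\widehat f$, so that all these lifts share one lift of the north pole. If $f$ and $f'$ meet along an edge $e$, then $B_f$ and $B_{f'}$ meet along the part of $\widehat e$ above $L$. Their two copies of the part below $L$ are exchanged by a meridian $m_e$. By the Wirtinger relations, the fixed points of the $m_e$ form a coloring, the \textbf{upper coloring}.

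Lifts $B'_f$ which share a lift of the south pole give in the same way a \textbf{lower coloring}, which is a coloring of $D$ as seen from below. Write $B_f=g_fB'_f$. Then $g_{f'}=m_eg_f$, and $g_f$ carries the lower colors around $f$ to the upper ones. Unless stated otherwise, colors are upper colors.

Join the midpoints of consecutive edges around each face. This cuts $S^2$ into a \textbf{square} around each crossing, with its diagonals in $D$, and a \textbf{polygon} inside each face, whose vertices are colored. Each face is the union of its polygon and some quarters of squares. Define maps $\phi^+,\phi^-$ from each face to $X$ as follows.
\begin{itemize}
\item On the polygon, $\phi^+=\phi^-$. Triangulate it by diagonals. Map each triangle, with constant speed on its sides, onto the solid comparison triangle of its three colors. Follow this by a 1-Lipschitz map to $X$ which takes the sides isometrically to the geodesics between the colors; such a map exists by Reshetnyak's majorization theorem \cite{resh}. A degenerate triangle, or a polygon with fewer than three vertices, is simply projected to a segment or a point.
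\item Consider a quarter whose under-edge has color $u$ and whose over-edge has color $o$. Here $(\phi^+,\phi^-)$ is the affine map to $[u,o]\times[u,o]$ which takes the midpoints of these edges to $(u,u)$ and $(o,o)$, and takes the crossing point to $(o,u)$.
\end{itemize}

Fix any points $x^+,x^-\in X$, and put $z_f=g_fx^-$. Define $\Phi$ on $B_f$ by sending the vertical line over $y\in f$ to the broken geodesic which visits
\[x^+,\quad\phi^+(y),\quad\phi^-(y),\quad z_f\]
at heights $2,1,-1,-2$. Along an edge $e$ between $f$ and $f'$, the two definitions agree above $L$ and differ by $m_e$ below $L$. So $\Phi$ extends to an equivariant map $\tO\to X$, the \textbf{straightened map}.

\subsection{A key lemma}\label{S:key}
Give $S^2$ a finite cell structure whose closed 2-cells are embedded disks. Let $K$ be a link in $F$. Let $h:S^3\to S^3$ be a degree one map which sends the poles off $F$, and which on the suspension of each cell is smooth near $h^{-1}(F)$ and transverse to $F$ and $K$. Give each edge $e$ the length $\nu(e)=|\widehat e\cap h^{-1}(K)|$, and put
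\[S=\Big(\sum_{\text{2-cells }U}\nu(\partial U)^2\Big)^{1/2}.\]

\begin{lemma}\label{L:key}
Suppose that, for each 2-cell $U$, the map $h:\widehat U\cap h^{-1}(F)\to F$ lifts to a covering space of $F$ with no compact component. Then $r(F,K)\leq5S$.
\end{lemma}

\begin{proof}
Put $\rho=r(F,K)$, and suppose that $\rho>5S$.

\emph{Step 1: a degree for disks.} If a singular sphere in general position meets $K$ fewer than $\rho$ times, then every circle in which it meets $F$ is null-homotopic in $F$. Otherwise, take an essential circle which is innermost among such circles in the domain. Replace the subdisks bounded by the circles inside it with null-homotopies in $F$. This contracts the circle in $M_1$ or $M_2$, contrary to Lemma \ref{L:loop}.

Now let $U$ be a disk made of cells, with $\nu(\partial U)<\rho$. We can cap off the oriented surface $\widehat U\cap h^{-1}(F)$ with disks mapped into $F$. Let $\delta(U)$ be the degree of the resulting map to $F$. It is well defined because $\pi_2(F)=0$. For a single cell it is zero, since the capped surface lifts to the given cover. For two complementary disks, the values of $\delta$ sum to $\deg h=1$.

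\emph{Step 2: additivity.} A \emph{chord} of $U$ is an embedded edge path which cuts $U$ into two disks $U_1,U_2$. We claim that
\begin{equation}\label{E:add}
\delta(U)=\delta(U_1)+\delta(U_2)\qquad\text{if }\nu(\partial U_1)+\nu(\partial U_2)<\rho.
\end{equation}
The spheres $\partial\widehat U_1$ and $\partial\widehat U_2$ share a disk $\Delta$, the suspension of the chord. Delete the same open subdisk of $\Delta$ from both spheres, and glue them along its boundary. Let this subdisk grow generically, from a small disk missing $h^{-1}(F)$ to all of $\Delta$. We obtain a family of singular spheres, ending at $\partial\widehat U$, each of which meets $K$ fewer than $\rho$ times.

The circles in which these spheres meet $F$ sweep out a surface which maps into the 1-complex $h(\partial\widehat U_1\cup\partial\widehat U_2)\cap F$. Once capped off, this surface therefore has degree $\pm(\delta(U)-\delta(U_1)-\delta(U_2))$. On the other hand, Step 1 shows that it is cut by null-homotopic circles into disks, annuli and pairs of pants. Each of these caps off to a sphere, so the degree is zero. This proves \eqref{E:add}.

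\emph{Step 3: a minimal disk.} The complement of a cell has perimeter less than $\rho/2$ and has $\delta\neq0$. Among all disks with these two properties, let $U$ have the fewest cells, and let $\ell$ be its perimeter. Suppose that a chord of length $\lambda$ divides $\partial U$ into arcs of lengths $\ell_1\leq\ell_2$. By \eqref{E:add} and minimality,
\[\lambda+\ell_2\geq\rho/2>\ell_1+\ell_2.\]
So $\lambda>\ell_1$. Hence distances between points of $\partial U$, measured in the 1-skeleton of $U$, are realized along $\partial U$. Also, $U$ is not a single cell, so a cell with an edge on $\partial U$ has a chord in its boundary. That chord has length at most $S$, whence $\ell\geq\rho/2-S$.

Consider the distance from a fixed vertex of $\partial U$, as a function on the 1-skeleton of $U$. Extend it piecewise linearly over each cell without enlarging its range on that cell. For generic $t\in(0,\ell/2)$, the level set at $t$ joins two points of $\partial U$ whose distance is $\min\{2t,\ell-2t\}$. So the half-perimeters of the cells which meet this level sum to at least that number. The range of the function on a cell is no longer than the half-perimeter of the cell. Integrating over $t$ gives $S^2/4\geq\ell^2/8$. Thus $\rho/2\leq(1+\sqrt2)S$, contradicting $\rho>5S$.
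\end{proof}

\subsection{Removing non-alternating edges}\label{S:reduce}
A diagram of small Turaev genus can have many non-alternating edges, because it can contain long chains of 2-tangles (cf.\ \cite{al}). When $r(L)\geq5$, these can be removed. The first lemma is a variant of \cite[Example 3.6]{oz1}.

\begin{lemma}\label{L:tangle}
Suppose $r(L)\geq5$, and let $\Sigma$ be a sphere transverse to $L$.
\begin{enumerate}
\item If $|\Sigma\cap L|=2$, then $L$ meets one side of $\Sigma$ in an unknotted arc.
\item If $|\Sigma\cap L|=4$, then the tangle on one side of $\Sigma$ can be replaced by a rational tangle without changing the link type.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ with $r(F,L)\geq5$, and minimize $|F\cap\Sigma|$ by isotopy of $\Sigma$ relative to $L$. A circle of $F\cap\Sigma$ which is innermost in $\Sigma$ must bound a disk in $F$. So some disk $\Delta\subset F$ is properly embedded in a side $V$ of $\Sigma$. If $\Delta$ meets $L$, then an outermost arc of $\Delta\cap L$ is a strand parallel to $\Sigma$ in the complement of the rest of $L$. If not, then $\partial\Delta$ separates the points of $\Sigma\cap L$, by minimality and because $L$ is non-split. In case (1), parity excludes the second alternative, and the claim follows.

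In case (2), either alternative gives a disk which cuts $V$ into balls $V_1,V_2$ whose boundaries each meet $L$ twice. If both balls meet $L$ in unknotted arcs, then the tangle in $V$ is rational. Otherwise, by (1), $L$ meets the complement of $V_1$, say, in an unknotted arc. Then $V_2\cap L$ is unknotted, so the tangle in $V$ is a rational tangle $T$ with $L$ as a connected summand on one strand. Replace the tangle outside $V$ by a rational tangle which closes $T$ to an unknot.
\end{proof}

\begin{lemma}\label{L:reduce}
If $r(L)\geq5$ and $g_T(L)\geq2$, then $L$ has a diagram $D$ with $n(D)\leq24(g_T(L)-1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a signed Tait graph of a diagram. Non-alternating edges of the diagram correspond to corners of $\Gamma$ between edges of opposite signs; let $n(\Gamma)$ count these. Suppose $\Gamma$ has $v$ vertices, and its spanning subgraphs $\Gamma_\pm$ of positive and negative edges have $e_\pm$ edges and $j_\pm$ components. The two extreme states are the boundaries of neighborhoods of $\Gamma_\pm$, so they have $2j_\pm-v+e_\pm$ circles. Hence the Turaev genus of the diagram is
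\[\lambda(\Gamma)=v+1-j_+-j_-=\rk\Gamma_++\rk\Gamma_--\rk\Gamma.\]
This is the matroid connectivity function. It is invariant under duality and does not increase when edges are deleted or contracted.

Call a connected signed plane graph a \emph{template} if we can obtain a Tait graph for $L$ by replacing each edge with a connected two-terminal plane network, all of whose edges have the sign of that edge. Such replacements change neither $\lambda$ nor $n$. Choose a template $\Gamma$ with $\lambda(\Gamma)=g_T(L)$ and with the fewest edges. It has at least two edges of each sign, since $\lambda\geq2$. It has no loop or cut vertex, since otherwise Lemma \ref{L:tangle}(1) would let us delete part of it.

Suppose a circle meets $\Gamma$ in just two vertices and has at least two edges on each side. Let $\Gamma_1$ be the side given by Lemma \ref{L:tangle}(2). If its edges all have one sign, replace it by a single edge. Otherwise, replace the corresponding tangle by an alternating or crossingless diagram of the rational tangle. In the template, $\Gamma_1$ then becomes a single edge of some sign, or is deleted, or is contracted to a point. Each outcome is a minor of $\Gamma$, because $\Gamma_1$ has edges of both signs, and by 2-connectivity each of them lies on a path in $\Gamma_1$ between the two vertices. In every case we contradict minimality. So $\Gamma$ is simple and 3-connected, and hence so is its dual.

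Call a vertex or face \emph{mixed} if it meets edges of both signs. If there are $m$ mixed vertices, and $\Gamma_+$ and $\Gamma_-$ together have $j$ components which contain edges, then $\lambda=m+1-j$. Suppose such a component has at most two mixed vertices. If it also had an unmixed vertex, then it would span $\Gamma$ by 3-connectivity, leaving room for at most one edge of the other sign. So it is a single edge with two mixed ends.

Each mixed vertex lies in two components. As it has degree at least three, they are not both single edges. Thus $j\leq(\frac12+\frac13)m$, and so $m\leq6(\lambda-1)$. Dually, there are at most $6(\lambda-1)$ mixed faces. The corners counted by $n(\Gamma)$ are the edges of a simple bipartite planar graph on the mixed vertices and faces. Therefore $n(\Gamma)\leq2\cdot12(\lambda-1)$.
\end{proof}

\section{Consequences of negative curvature}\label{S:4}

Throughout \textsection\ref{S:4}, assume that $r(F,L)\geq5$ and take $k_1=k_2=5$, so that $X$ is $\mathrm{CAT}(-1)$. Fix $\eta>0$ so that the closed disk of radius $10\eta$ about the center of $R$ lies in $\inter R$. The symbol $\lesssim$ denotes inequality up to a factor which depends only on $\eta$, and is thus universal.

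\subsection{The area of the faces}
Let $\area(y_1,y_2,y_3)$ be the area of the hyperbolic comparison triangle of three points of $X$. For a face $f$ of a colored diagram, let $a(f)$ be the largest sum of these areas over all triangulations of the polygon of $f$ by diagonals. Put $a(f)=0$ if $f$ has fewer than three edges.

\begin{lemma}\label{L:faces}
Every coloring of a connected diagram $D$ satisfies $\sum_fa(f)\leq\pi\, n(D)$.
\end{lemma}

\begin{proof}
We use induction on $c=c(D)$, the case $c=0$ being trivial. Write $n=n(D)$.

Suppose that all colors at some crossing agree. Smooth that crossing so that the diagram stays connected. The coloring survives. The number $n$ does not increase, since smoothing joins over-ends to under-ends. Each of the four corners loses a repeated vertex, and two polygons are joined along a diagonal of length zero. Neither change decreases $\sum a(f)$, so the inductive hypothesis applies.

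Otherwise, consecutive colors around each face are distinct. A comparison triangle has area at most $\pi$ minus the sum of the corresponding angles in $X$. So if the geodesic polygon through the colors of $f$ has angles $\theta_i$, the triangle inequality for angles gives
\[a(f)\leq\sum_i(\pi-\theta_i)-2\pi.\]
(If non-consecutive colors coincide, perturb them first; both sides vary continuously.)

Each edge contributes two angles, one in each adjacent face. If the edge is alternating, with color $o$, these are $\angle_o(u,y)$ and $\angle_o(m_ou,y)$, where $u$ and $m_ou$ color the edges that it passes over, and $y$ colors the strand that it passes under. These two angles sum to $\pi$. There are $2c$ edges and $c+2$ faces, so
\[\sum_fa(f)\leq\pi(2c-n)+2\pi n-2\pi(c+2)\leq\pi n.\qedhere\]
\end{proof}

\subsection{A potential along geodesics}\label{S:potential}
Let $y(t)$ be a Lipschitz path in $X$ with speed $v(t)$, let $p\in X$, and put $b(t)=d(p,y(t))$. By comparison with the cone in $\mathbb H^2$ which has the same $v$ and $b$, the geodesic cone from $p$ over the path has area, counted with multiplicity, at most
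\begin{equation}\label{E:cone}
\int\frac{\cosh b-1}{\sinh b}\sqrt{v^2-b'^2}\,dt\leq\int\sqrt{v^2-b'^2}\,dt.
\end{equation}
This is at most the length of the path. Along a geodesic, it is at most the change in the angle between the path and the direction of $p$. In a singular space, that angle is not stable under perturbation of the geodesic, so we replace it with an averaged version.

\begin{lemma}\label{L:potential}
To each $p\in X$ and each unit speed geodesic $\gamma$, one can assign a $C^1$ function $\Theta_p^\gamma(t)$, natural under isometries, with the following properties.
\begin{enumerate}
\item $\Theta_p^\gamma(t)$ depends only on $p$ and $\gamma|_{[t-3\eta,t+3\eta]}$. It changes by $\lesssim\epsilon$ if that segment moves pointwise by at most $\epsilon$.
\item Reversing $\gamma$ reverses the sign of $\Theta^\gamma_p$ at each point.
\item $|\Theta_p^\gamma|\lesssim1$ and $0\leq(\Theta_p^\gamma)'\lesssim1$.
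\item The cone from $p$ over $\gamma|_{[s,t]}$ has area $\lesssim\Theta_p^\gamma(t)-\Theta_p^\gamma(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach a segment of length $\eta$ to $X$ at $p$, and call its free end $p^*$. Let $J$ move each point of $X$ a distance $\eta$ toward $p^*$. By Euclidean comparison, $J$ is 1-Lipschitz. Put
\[d^\pm(t)=d\big(J\gamma(t),\gamma(t\pm\eta)\big),\qquad\Theta(t)=\int_{t-2\eta}^{t+2\eta}\big(d^+(s)-d^-(s)\big)\,ds.\]
Properties (1), (2) and the upper bounds in (3) are immediate.

Let $\alpha(t)$ and $\beta(t)$ be the angles at $\gamma(t)$ between the direction of $p^*$ and, respectively, the backward and forward directions of $\gamma$. Then $\alpha+\beta\geq\pi$. In a hyperbolic triangle, the angles $A,B$ adjacent to a side of length $l$ satisfy $\tan\frac A2\tan\frac B2\leq e^{-l}$. So for $s<t$, comparison gives
\begin{equation}\label{E:decay}
\tan\frac{\alpha(t)}2\leq e^{s-t}\tan\frac{\alpha(s)}2,\qquad\tan\frac{\beta(s)}2\leq e^{s-t}\tan\frac{\beta(t)}2.
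\end{equation}
It also gives $\alpha(t)\leq\pi-\beta(s)\leq\alpha(s)$. Hence $\alpha+\beta=\pi$ outside a countable set.

Put $\chi(\theta)=2\eta\sin(\theta/2)$. Then
\[\chi(\alpha(t))\leq d^-(t)\leq\chi(\alpha(t-\eta)).\]
The first inequality is the $\mathrm{CAT}(0)$ law of cosines. For the second, the Euclidean comparison triangle of $p^*,\gamma(t-\eta),\gamma(t)$ has angle at most $\pi-\beta(t-\eta)\leq\alpha(t-\eta)$ at its last vertex. Symmetrically, $\chi(\beta(t))\leq d^+(t)\leq\chi(\beta(t+\eta))$. As $\alpha$ is non-increasing and $\beta$ is non-decreasing, it follows that
\[\Theta'(t)\geq\big[\chi(\alpha(t))-\chi(\alpha(t+\eta))\big]+\big[\chi(\beta(t))-\chi(\beta(t-\eta))\big].\]
Both brackets are non-negative, which completes (3). For almost every $t$, one of the supplementary angles $\alpha(t),\beta(t)$ is at most $\pi/2$. Applying \eqref{E:decay} to its bracket gives $\sin\alpha(t)\lesssim\Theta'(t)$. Since $b'=\cos\alpha$ almost everywhere, (4) follows from \eqref{E:cone}.
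\end{proof}

A geodesic between distinct centers $y,y'$ extends uniquely by $3\eta$ at each end, so the potentials are defined along all of it. For $p,q\in X$, put
\[I_{p,q}(y,y')=\int_{[y,y']}\Theta_p\,d\Theta_q,\qquad I_{p,q}(y,y)=0.\]
Then $I_{p,q}(y',y)=-I_{p,q}(y,y')$ and $|I_{p,q}|\lesssim1$.

\begin{lemma}\label{L:triangle}
For all $p,q\in X$ and all centers $y_1,y_2,y_3$,
\[|I_{p,q}(y_1,y_2)+I_{p,q}(y_2,y_3)-I_{p,q}(y_1,y_3)|\lesssim\area(y_1,y_2,y_3).\]
\end{lemma}

\begin{proof}
We may assume that the centers are distinct, hence at least $20\eta$ apart, and that $[y_1,y_3]$ is the longest side. Let $\epsilon$ be the height of the comparison triangle over this side. Then $\min\{\epsilon,\eta\}\lesssim\area(y_1,y_2,y_3)$. Since $|I_{p,q}|\lesssim1$, it suffices to assume that $\epsilon\leq\eta$ and bound the left side by $\lesssim\epsilon$.

Let $\gamma$ and $\gamma_1$ be the geodesics from $y_1$ to $y_3$ and to $y_2$, and let $l=d(y_1,y_2)$. By comparison and convexity, $d(\gamma(t),\gamma_1(t))\leq2\epsilon$ on $[0,l]$. For $t$ within $3\eta$ of $0$ or $l$, both geodesics lie in the hyperbolic disk of radius $10\eta$ about $y_1$ or $y_2$. So their distance is $\lesssim\epsilon$ on all of $[-3\eta,l+3\eta]$.

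By Lemma \ref{L:potential}(1), the potentials along $\gamma$ and $\gamma_1$ differ by $\lesssim\epsilon$ on $[0,l]$. They are bounded and monotone, so integration by parts gives
\[\Big|I_{p,q}(y_1,y_2)-\int_0^l\Theta_p^\gamma\,d\Theta_q^\gamma\Big|\lesssim\epsilon.\]
The same argument compares $I_{p,q}(y_2,y_3)$ with the integral over the final segment of $\gamma$ of length $d(y_2,y_3)$. These two segments cover $\gamma$ and overlap in length at most $2\epsilon$. By Lemma \ref{L:potential}(3), the overlap contributes $\lesssim\epsilon$.
\end{proof}

\subsection{The area of the crossings}\label{S:crossings}
Return to the straightened map $\Phi$ of a diagram $D$ of $L$. The \textbf{weight} $w(\sigma)$ of a path $\sigma\subset S^2$ is the area of $\overline\Phi$ on $\widehat\sigma$, counted with multiplicity. The part of $\widehat\sigma$ between heights $\pm1$ contributes nothing. So, within a face $f$, the weight is the sum of the areas of the cone from $x^+$ over $\phi^+\sigma$ and the cone from $z_f$ over $\phi^-\sigma$. Within a polygon, \eqref{E:cone} bounds it by twice the length of $\phi^+\sigma$.

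Now consider a crossing $c$ with over-color $o$ and under-colors $u$ and $u'=m_ou$. Suppose $s=d(u,o)>0$. If $z=z_f$ for one face $f$ beside the under-edge colored $u$, then the points $z_f$ at the four corners are
\[z,\quad m_uz\quad\text{(beside $u$)},\qquad m_oz,\quad m_om_uz\quad\text{(beside $u'$)}.\]
Let $\gamma:[-s,2s]\to X$ be the geodesic which passes through $m_uo,u,o,u'$ in turn. Put $\Theta^+=\Theta_{x^+}^\gamma$ and $\Theta^-=\Theta_z^\gamma$.

Define coordinates $(t^+,t^-)$ on the square at $c$ as follows. In the quarter where $z_f=gz$, with $g\in\{1,m_u,m_o,m_om_u\}$ as above, set $\phi^+=\gamma(t^+)$ and $g^{-1}\phi^-=\gamma(t^-)$. This identifies the square with the region
\[|t^+-s|+|t^-|\leq s.\]
By Lemma \ref{L:potential}(4), a piecewise linear path $\sigma$ in the square satisfies
\begin{equation}\label{E:weight}
w(\sigma)\lesssim\int_\sigma|d\Theta^+(t^+)|+|d\Theta^-(t^-)|.
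\end{equation}
Let $a(c)$ be the mass of the square for the measure $d\Theta^+(t^+)\,d\Theta^-(t^-)$. If $s=0$, then all paths in the square have weight zero, and we put $a(c)=0$.

\begin{lemma}\label{L:crossings}
$\sum_ca(c)\lesssim n(D)$.
\end{lemma}

\begin{proof}
To a corner of a face $f$, assign the value of $I_{x^+,z_f}$ on the ordered pair (under-color, over-color). By naturality and Lemma \ref{L:potential}(2), the two corners of $c$ beside $u$ have total value $\int_{-s}^s\Theta^+(|t|)\,d\Theta^-(t)$. The two beside $u'$ have total value $-\int_{-s}^s\Theta^+(2s-|t|)\,d\Theta^-(t)$. Since
\[a(c)=\int_{-s}^s\big(\Theta^+(2s-|t|)-\Theta^+(|t|)\big)\,d\Theta^-(t),\]
the four corners of $c$ have total value $-a(c)$.

Now group the corners by faces instead. Each corner of $f$ corresponds to a side of its polygon, directed from the under-edge to the over-edge. Consecutive sides are directed coherently unless the edge between them is non-alternating.

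If $f$ has no non-alternating edge, triangulate its polygon and apply Lemma \ref{L:triangle}. The diagonals cancel, so the total value of its corners has modulus $\lesssim a(f)$. If $f$ has $n_f>0$ non-alternating edges, then its sides form $n_f$ directed paths. Choose a triangulation which contains the chords joining the ends of these paths. Replacing all the paths by their chords changes the total by $\lesssim a(f)$, and each chord contributes $\lesssim1$. Hence, by Lemma \ref{L:faces},
\[\sum_ca(c)\lesssim\sum_f\big(a(f)+n_f\big)\leq(\pi+2)\,n(D).\qedhere\]
\end{proof}

\section{Main results}\label{S:5}

\begin{edgelemma}
There is a constant $C_0$ such that, if $L$ is non-split, $r(L)\geq5$, and $L$ has a diagram with $n$ non-alternating edges, then $r(L)\leq C_0\sqrt n$.
\end{edgelemma}

\begin{proof}
Choose $F$ with $r(F,L)=r(L)$, and adopt the setup of \textsection\ref{S:4}. Removing kinks from the diagram does not increase $n$, so we may assume that the squares and polygons are embedded disks.

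Given $\epsilon>0$, subdivide $S^2$ as follows. The constants in $O(\cdot)$ may depend on everything except $\epsilon$.
\begin{itemize}
\item Cut each non-degenerate comparison triangle, of area $A$ say, into $\lesssim A\epsilon^{-2}+O(\epsilon^{-1})$ convex cells of diameter at most $\epsilon$.
\item Cut each piece of a polygon that projects to a segment, along fibers of the projection, into $O(\epsilon^{-1})$ cells whose images have length at most $\epsilon$.
\item Cut each square along its diagonals. If $s>0$, then for each multiple of $\epsilon$ taken as a value by $\Theta^\pm$ on the square, also cut along one line $t^\pm=\text{const}$ on which it is taken. All but $O(\epsilon^{-1})$ of the resulting cells have mass $\epsilon^2$.
\end{itemize}
By \eqref{E:cone} and \eqref{E:weight}, every cell $U$ has $w(\partial U)\lesssim\epsilon$. So Lemmas \ref{L:faces} and \ref{L:crossings} give
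\begin{equation}\label{E:total}
\sum_Uw(\partial U)^2\lesssim n+O(\epsilon).
\end{equation}

Next we turn weights into intersection numbers. Let $A_0$ be the area of the model bigon. Choose points $\xi_1,\xi_2,\dots$ in it independently and uniformly, and mark the first $N$ of them in every bigon of $Y$. For an edge $e$ of the subdivision, let $\nu_N(e)$ count the points of $\widehat e$ which $\overline\Phi$ sends to marked points. By the area formula for Lipschitz maps and the law of large numbers, the following hold almost surely. These points are finite in number and interior to $\widehat e$, the map $\overline\Phi|_{\widehat e}$ has local degree $\pm1$ at each of them, and
\[\nu_N(e)/N\longrightarrow w(e)/A_0.\]

In each bigon, join the midpoints of the two sides by an embedded arc which passes through the marked points and avoids the cone point. The preimage of these arcs under $P$ is a surface $F_N$, isotopic to $F$ and disjoint from $L$. The preimage of the marked points is a link $K_N\subset F_N$, which corresponds to $N$ parallel copies of $L$ in $F$. Thus $r(F_N,K_N)=N\,r(L)$.

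Apply Proposition \ref{P:lift} to the straightened map, with $Y_0$ containing the marked points in its interior. The resulting degree one map $h$ sends exactly $\nu_N(e)$ points of $\widehat e$ to $K_N$, each with local intersection number $\pm1$. A small homotopy supported near $h^{-1}(F_N)$ therefore puts $h$ in the general position of \textsection\ref{S:key} without changing these numbers.

Each cell $U$ lies in a face, so $\widehat U$ lifts to $\tO$, and hence so does $h|_{\widehat U}$. The small homotopy preserves this, because $F_N$ misses the branch locus $L$. The preimage of $F_N$ in $\tO$ is a covering space of $F_N$. It has no compact component, since the components of $K_N$ are longitudes and have infinite order in $G$. So Lemma \ref{L:key} applies:
\[N\,r(L)\leq5\Big(\sum_U\nu_N(\partial U)^2\Big)^{1/2}.\]
Divide by $N$ and let $N\to\infty$. Then apply \eqref{E:total} and let $\epsilon\to0$.
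\end{proof}

\begin{genusone}
Let $L$ be a non-split link of Turaev genus one. Then $r(L)\leq3$. Moreover, if $r(F,L)=3$, then up to order $(r_1(F,L),r_2(F,L))$ is $(3,3)$, $(3,4)$ or $(3,5)$.
\end{genusone}

\begin{proof}
If either claim fails, then after labeling the sides of $F$ suitably we can build $X$ with $(k_1,k_2)=(4,4)$ or $(3,6)$. Take the diagram of Proposition \ref{P:cycle}. We claim that its upper colors lie in a set $\Lambda^+\subset X$ which is a geodesic line or a point.

Put $g=g_{f_2}g_{f_1}^{-1}$. Then $m_{a_i}m_{b_i}=g^{\pm1}$ for every $i$. If $g=1$, then $a_i$ and $b_i$ have the same color for every $i$; let $\Lambda^+$ be the color of $a_1$. If $g\neq1$, then their colors differ. Repeatedly reflecting the segment between them in its endpoints produces an axis of $g$; let $\Lambda^+$ be this axis for $i=1$. Any two axes of $g$ are parallel \cite[II.6.8]{bh}.

Let $\psi(e)$ be the distance from the color of an edge $e$ to $\Lambda^+$. In both cases, $\psi(a_i)=\psi(b_i)$ for all $i$, and $\psi(a_1)=0$. Distance to a convex set is a convex function on $X$. So at a crossing with under-edges $e_1,e_2$ and over-edges $e_3,e_4$, we have $\psi(e_3)=\psi(e_4)\leq\frac12(\psi(e_1)+\psi(e_2))$. Consequently
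\[\psi(e_1)^2+\psi(e_2)^2-\psi(e_3)^2-\psi(e_4)^2\geq0,\]
with equality only if all four values agree. Sum this over all crossings. The alternating edges cancel, leaving $2\sum_i(\psi(a_i)^2-\psi(b_i)^2)=0$. So equality holds at every crossing. Since the diagram is connected, $\psi$ is constant, and therefore zero. This proves the claim.

In the same way, the lower colors lie in a line or point $\Lambda^-$. Form the straightened map $\Phi$ with $x^\pm\in\Lambda^\pm$. On a face $f$, the maps $\phi^\pm$ take values in the convex set $\Lambda^+\cap g_f\Lambda^-$, so $\Phi(B_f)\subset\Lambda^+\cup g_f\Lambda^-$. The image of $\overline\Phi$ thus has area zero, contradicting Proposition \ref{P:lift}.
\end{proof}

\begin{maintheorem}
There is a constant $C$ such that every non-split link $L$ satisfies $r(L)\leq2+C\sqrt{g_T(L)}$.
\end{maintheorem}

\begin{proof}
Take $C=\max\{2,\sqrt{24}\,C_0\}$. If $g_T(L)=0$, then $L$ is alternating, and $r(L)\leq2$ by \cite{kindred}. If $g_T(L)\geq1$ and $r(L)\leq4$, there is nothing to prove. Otherwise $r(L)\geq5$, and $g_T(L)\geq2$ by the genus one theorem. Apply the non-alternating edge lemma to the diagram given by Lemma \ref{L:reduce}.
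\end{proof}

\section{Conclusion}\label{S:6}

The largest representativity among non-split links of Turaev genus at most $g$ is $2$ for $g=0$, is $3$ for $g=1$, and has order exactly $\sqrt g$ as $g\to\infty$. We have not computed $C$, and we do not know its best value.

We also do not obtain the explicit list, suggested in \cite{kindred}, of the almost-alternating links with $r\geq3$. The genus one theorem shows that each such link has $r=3$, and that any surface realizing this value compresses on both sides, along curves which meet the link three times and at most five times. The surviving pairs $(3,3)$, $(3,4)$, $(3,5)$ are exactly those with $r_1,r_2\geq3$ and $1/r_1+1/r_2>1/2$. For them the rhombus of \textsection\ref{S:X} would have to be spherical, so completing the list calls for a different argument.

\end{document}
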